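# A coding theorem and an extremal characterization for non-exempt disparity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutta, Venkatesh, Mardziel, Datta and Grover gave six axioms for the part of a decision's counterfactual disparity that critical features cannot excuse, and constructed a measure $M^*$ satisfying them. They left open an operational meaning, a principle that singles out one measure, and efficient computation. We construct a new measure $D$ that satisfies all six axioms, depends only on the counterfactual distribution, and is additive and continuous. It is the exact optimal rate of a coding problem, and it is the largest measure obeying five simple rules. For fixed attribute and decision alphabets it can be approximated to any additive accuracy in randomized polynomial time. In contrast, $M^*$ is NP-hard to approximate, and can give opposite verdicts on models with identical counterfactuals.

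## 1. Setting and known results

All random variables take finitely many values. Logarithms are base 2, and $h_2$ is the binary entropy.

A *model* $(Z,U,C,Y)$ consists of a protected attribute $Z$, a list $U=(U_1,\dots,U_d)$ of latent variables, critical features $C=c(Z,U)$, and a decision $Y=y(Z,U)$. The variables $Z,U_1,\dots,U_d$ are independent. This is the setting of [1], with $C=X_c$ and $Y=\hat Y$.

The *product* of two models takes them independently, pairs their attributes, features and decisions, and concatenates their latent lists. A *measure* assigns to each model a nonnegative number that depends only on its joint law, up to renaming values. We write $M(Y\mid C)$ when $Z$ and $U$ are understood.

Put
$$T=I(Z;Y,U)=H(Y\mid U),\qquad B=I(Z;Y\mid C,U)=H(Y\mid C,U).$$
Here $T$ is the total disparity of [1]. We call $B$ the *bypass*. It vanishes exactly when changing an individual's $Z$ can change $Y$ only if it also changes $C$.

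The unique information [4] is $UI(S:V\setminus C)=\min_Q I_Q(S;V\mid C)$, where $Q$ has the true $(S,V)$ and $(S,C)$ marginals. The six axioms of [1] are:

- **P1.** If $T=0$, then $M=0$.
- **P2.** If $UI(Z:Y\setminus C)>0$, then $M>0$.
- **P3.** $M>0$ when $Z,U$ are fair bits, $Y=Z\oplus U$, and $C$ is $U$ or constant. Also, $M=0$ if $(Z,U_a)-C-(Y,U_b)$ is a Markov chain for some partition $(U_a,U_b)$ of the list $U$.
- **P4.** If $C$ is constant, then $M=T$.
- **P5.** Declaring more features critical does not increase $M$.
- **P6.** If all features are critical, so that $Y$ is a function of $C$, then $M=0$.

**Best previous result** [1, Theorem 1]. *P1–P6 hold for*
$$M^*=\min_{(U_a,U_b)}UI\big((Z,U_a):(Y,U_b)\setminus C\big).$$

The same paper proposes a variant, which we call $M^{**}$, in which $U_a,U_b$ range over independent functions of $U$ that jointly determine $U$. The earlier measure of [2] fails P4. Subsequent work such as [3] applies information decomposition to observed disparity. To my knowledge, it does not strengthen this theorem or settle the three questions in the abstract.

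We use three facts about unique information.

- **U1** [4]. $I(S;V)-I(S;C)\le UI(S:V\setminus C)\le\min\{I(S;V),\,I(S;V\mid C)\}$.
- **U2.** If $C$ is a function of $S$, then $UI(S:V\setminus C)=I(S;V\mid C)$, because only one $Q$ is feasible.
- **U3** [5]. $UI(Z:Y\setminus C)\le I(Z;Y{\downarrow}C)$.

Here $I(Z;Y{\downarrow}C)=\inf I(Z;Y\mid K)$, taken over Markov chains $K-C-(Z,Y)$, is the intrinsic information of Maurer and Wolf [6].

## 2. New results

*Noise* means a random variable independent of $(Z,U)$. Call a pair $(K,J)$ *admissible* if
$$K=k(C,N),\qquad J=j(C,U,N)$$
for some noise $N$. Equivalently, the pair is generated by channels $\kappa(k\mid c)$ and $\mu(j\mid k,c,u)$. Indeed, given the channels, one can let $N$ list an independent output for every possible input. Define
$$\Phi(K,J)=I(Z;J\mid K)+H(Y\mid K,J),\qquad \boxed{D=\inf_{(K,J)\ \text{admissible}}\Phi(K,J).}$$

Consider the following rules for a measure $M$.

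- **A1 (exemption).** If $I(Z;Y\mid C)=0$ and $B=0$, then $M=0$.
- **A2 (monotonicity).** If $C$ is a function of $C'$, then $M(Y\mid C')\le M(Y\mid C)$.
- **A3 (one bit costs at most one bit).** $M(Y'\mid C)\le M(Y\mid C)+H(Y'\mid Y)$.
- **A4 (additivity).** $M$ is additive over products of models.
- **A5 (continuity).** There is a function $\omega$ with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$ such that $\Pr(C\ne C')\le\varepsilon\le\frac12$ implies
$$|M(Y\mid C)-M(Y\mid C')|\le\omega(\varepsilon)\log(2|\mathcal Z||\mathcal Y|).$$

Rule A1 lies between the two published exemption rules. Its hypothesis follows from the Markov chain in P3, and it implies the hypothesis $I(Z;Y\mid C)=0$ used in [2].

**Theorem 1 (strengthening [1, Theorem 1]).** *The infimum defining $D$ is attained, and $D$ satisfies P1–P6 and A1–A5. Moreover:*

**(a)** *For all functions $U_a,U_b$ of $U$ that jointly determine $U$, independent or not,*
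$$\max\{I(Z;Y{\downarrow}C),\,B\}\le D\le\min\{T,\ I(Z,U_a;Y,U_b\mid C)\}.$$
*If $B=0$, then $D=I(Z;Y{\downarrow}C)$. Thus $D=0$ if and only if $B=I(Z;Y{\downarrow}C)=0$.*

**(b)** *$D$ depends only on the laws of $Z$ and of the response type $F=(c(z,U),y(z,U))_{z\in\mathcal Z}$.*

**(c)** *If the laws of $(Z,U,C,Y)$ in two models, or their laws of $(Z,F)$, are within total variation distance $\varepsilon\le\frac12$, then*
$$|D-D'|\le\varepsilon\log(|\mathcal Z|^2|\mathcal Y|)+3h_2(\varepsilon).$$

For the operational meaning, consider $n$ independent individuals. An *explanation* consists of noise $W$ and two variables:

- a summary $A=\alpha(C^n,W)$ of the critical features;
- a score $\Lambda=\beta(U^n,W)$, which is counterfactually fair by construction.

Its *leakage* is $I(Z^n;\Lambda\mid A)$. This measures how far the score unmasks the protected attributes when combined with the summary.

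An auditor receives $A$ and $\Lambda$ for free and must recover $Y^n$ exactly from one further binary message. The message uses a prefix code that may depend on $(A,\Lambda)$. Let $L_n(\eta)$ be the infimum of the expected message length over explanations with leakage at most $\eta$.

**Theorem 2 (coding theorem).** *For every fixed $\eta>0$,*
$$nD-\eta\le L_n(\eta)\le nD+o(n).$$

**Theorem 3 (characterization).** *Every measure satisfying A1–A5 is at most $D$ on every model. Hence $D$ is the unique greatest measure satisfying P1–P6 and A1–A5. This class contains a continuum of measures and has no least element.*

For computation, a model is specified by explicit lists of its alphabets, rational laws for $Z$ and each $U_i$, and circuits for $c$ and $y$.

**Theorem 4 (computational separation).**

**(a)** *For fixed $|\mathcal Z|$ and $|\mathcal Y|$, a randomized algorithm approximates $D$ within additive error $\varepsilon$, with probability at least $2/3$, in time polynomial in the input size and $1/\varepsilon$.*

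**(b)** *For some absolute constant $\varepsilon_0>0$, approximating $M^*$ within additive error $\varepsilon_0$ is NP-hard, even for binary $Z$ and $Y$.*

Neither earlier measure has the properties in Theorem 1.

**Proposition 5.** *Let $q\ge2$.*

**(a)** *There are two models with the same law of $(Z,F)$ and with $T=\log q$, such that $M^*=M^{**}=0$ in one and $M^*=M^{**}=T$ in the other.*

**(b)** *There is a model with $M^*=M^{**}=0$ and $D=B=\frac14\log q$.*

The proofs adapt several standard ideas: response types [7], the Csiszár–Körner sum identity [8], randomness extraction by random colouring [9], the private simultaneous messages protocol of Feige, Kilian and Naor [10], and the extremality argument for entanglement measures [11]. The versions we need are proved below.

## 3. Proof of Theorem 1

We often use the identity
$$\Phi(K,J)=H(Z\mid K)-H(Z\mid K,J)+H(Y\mid K,J).\tag{1}$$

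**Attainment.** Given $K=k$ and $J=j$, the law of $(C,U,Z)$ is $p_{kj}(c,u)P(z\mid c,u)$ for some distribution $p_{kj}$. So $H(Y\mid k,j)-H(Z\mid k,j)$ is a function of $p_{kj}$.

For each $k$, Carathéodory's theorem lets us reweight the values of $j$ so that at most $|\mathcal C||\mathcal U|+1$ remain, preserving the averages of $p_{kj}$ and of this function. Next, reweight the values of $k$ while keeping the conditional laws given $K=k$. At most $|\mathcal C|+1$ values are needed to preserve $P_C$ and $\Phi$.

Both steps preserve the identities $P(u\mid c,k)=P(u\mid c)$ and $P(z\mid c,u,k,j)=P(z\mid c,u)$. They therefore preserve the model and admissibility. After relabelling $j$ separately for each $k$, we are minimizing a continuous function over a compact set of channels.

**Part (a).** For any admissible pair,
$$\Phi\ge I(Z;J\mid K)+I(Z;Y\mid K,J)=I(Z;J,Y\mid K)\ge I(Z;Y\mid K)\ge I(Z;Y{\downarrow}C).$$
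Also $\Phi\ge H(Y\mid K,J)\ge H(Y\mid C,U,N)=B$.

Taking $K$ constant and $J=U$ gives $\Phi=T$. Taking $K=C$ and $J=U_b$ gives
$$
\begin{aligned}
\Phi&=I(Z;U_b\mid C)+H(Y\mid C,U_b)\\
&\le I(Z,U_a;U_b\mid C)+I(Z,U_a;Y\mid C,U_b)=I(Z,U_a;Y,U_b\mid C),
\end{aligned}
$$
because $(Z,U_a,U_b)$ determines $Y$.

If $B=0$, then $Y$ is a function of $(C,U)$. So $(K,Y)$ is admissible for every $K=k(C,N)$, and $\Phi(K,Y)=I(Z;Y\mid K)$. Hence $D=I(Z;Y{\downarrow}C)$.

**Part (b).** Compare the given model with $(Z,F,C,Y)$. Since $F$ is a function of $U$, every admissible pair for the latter gives one for the former.

Conversely, take a pair $k(C,N)$, $j(C,U,N)$. Use further noise to draw $U'$ from $P_{U\mid F}$. Since $Z$ is independent of $U$, the tuples $(Z,F,U',N)$ and $(Z,F,U,N)$ have the same law. Thus $k(C,N)$, $j(C,U',N)$ is admissible for $(Z,F,C,Y)$ and has the same value of $\Phi$.

**Part (c).** Suppose $(X,V)=(X',V')$ on an event $E$ with $\Pr(E^c)\le\varepsilon\le\frac12$. Then
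$$
\begin{aligned}
H(X\mid V)&\le h_2(\varepsilon)+\varepsilon\log|\mathcal X|+\Pr(E)\,H(X'\mid V',E)\\
&\le h_2(\varepsilon)+\varepsilon\log|\mathcal X|+H(X'\mid V').
\end{aligned}\tag{2}
$$
Couple the two models so that they agree with probability at least $1-\varepsilon$. Take optimal maps $k,j$ for one model and extend them arbitrarily to all inputs. Use them in both models with the same noise.

Applying (2) to the three terms of (1), and then exchanging the models, proves the bound. The statement for $(Z,F)$ follows from part (b).

**Rules A1–A3 and A5.** Rule A1 follows from part (a), and A5 follows from part (c) with $\omega(\varepsilon)=2\varepsilon+3h_2(\varepsilon)$. For A2, a pair admissible for $C$ is admissible for $C'$. For A3, admissibility does not involve $Y$, and
$$H(Y'\mid K,J)\le H(Y\mid K,J)+H(Y'\mid Y).$$

**Rule A4.** In this paragraph, subscripts 1 and 2 refer to the two models. Products of admissible pairs give $D\le D_1+D_2$.

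For the reverse inequality, let $G=(K,J)$ be admissible for the product, with noise $N$. Set
$$K_1=(K,Z_2),\quad J_1=J,\qquad K_2=K,\quad J_2=(J,Y_1).$$
The first pair is admissible for model 1, with noise $(N,Z_2,U_2)$. The second is admissible for model 2, with noise $(N,Z_1,U_1)$. By (1), their values are
$$
\begin{aligned}
\Phi_1&=H(Z_1\mid K,Z_2)-H(Z_1\mid G,Z_2)+H(Y_1\mid G,Z_2),\\
\Phi_2&=H(Z_2\mid K)-H(Z_2\mid G,Y_1)+H(Y_2\mid G,Y_1).
\end{aligned}
$$
Expanding $H(Y_1,Z_2\mid G)$ in two ways gives
$$H(Y_1\mid G,Z_2)-H(Z_2\mid G,Y_1)=H(Y_1\mid G)-H(Z_2\mid G).$$
Therefore
$$\Phi_1+\Phi_2=H(Z_1,Z_2\mid K)-H(Z_1,Z_2\mid G)+H(Y_1,Y_2\mid G)=\Phi(K,J),$$
and so $D\ge D_1+D_2$.

**Axioms P1–P6.** P1 follows from $D\le T$, and P2 from part (a) and U3. In the XOR examples of P3 we have $B=1$. The Markov clause of P3 follows from the upper bound in part (a). If $C$ is constant, then $B=T$, which gives P4. Finally, A2 gives P5 and A1 gives P6. ∎

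## 4. The coding theorem

Fix an optimal pair $(K,J)$ with noise $N$, and take $n$ independent copies of all variables. Write $V=(Z^n,K^n)$. The next lemma removes the leakage $I(Z;J\mid K)$ at the price of the same amount of residual entropy.

**Lemma 6.** *Fix $\delta>0$ and put $\varepsilon=n^{-2}$. For all large $n$ there are a function $R=\rho(J^n)$ with values in some $\mathbb Z_m$, and a set $\mathcal G$ with $\Pr(V\in\mathcal G)\ge1-\varepsilon$, such that*
$$\Pr(R=r\mid V=v)\ge\frac{1-\varepsilon}{m}\qquad(v\in\mathcal G,\ r\in\mathbb Z_m),\tag{3}$$
$$I(Z^n;R\mid K^n)=O(1/n),\qquad H(Y^n\mid K^n,R)\le n(D+\delta)+O(1).\tag{4}$$

*Proof.* Let $h=H(J\mid Z,K)$. If $h\le\delta$, take $m=1$, and (3) is trivial. Otherwise put
$$m=\lfloor2^{n(h-\delta)}\rfloor,\qquad w=2^{-n(h-\delta/2)}.$$
Call $j^n$ *light* for $v$ if $P(j^n\mid v)\le w$. The variable $-\log P(J^n\mid V)$ is a sum of $n$ bounded i.i.d. terms of mean $h$. By Hoeffding's inequality, $J^n$ is light for $V$ except with exponentially small probability.

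Let $\mathcal G$ consist of those $v$ whose light sequences have conditional mass at least $1-\varepsilon/2$. Markov's inequality gives $\Pr(V\notin\mathcal G)\le\varepsilon$ for large $n$.

Choose the values $\rho(j^n)$ independently and uniformly in $\mathbb Z_m$. Fix $v\in\mathcal G$ and $r\in\mathbb Z_m$. The light mass mapped to $r$ is a sum of independent terms in $[0,w]$, with mean at least $(1-\varepsilon/2)/m$. By the Chernoff bound, it falls below $1-\varepsilon/2$ times its mean with probability at most
$$\exp\big(-\varepsilon^22^{n\delta/2}/16\big).$$
There are only exponentially many pairs $(v,r)$. So some $\rho$ satisfies (3).

In either case, (3) and concavity of entropy give $H(R\mid V)\ge(1-2\varepsilon)\log m$. Hence
$$I(Z^n;R\mid K^n)\le2\varepsilon\log m=O(1/n).$$
Since $R$ is a function of $J^n$, and $\log m\ge n(h-\delta)-1$,
$$
\begin{aligned}
H(Y^n\mid K^n,R)&\le H(Y^n,J^n\mid K^n)-H(R\mid K^n)\\
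&\le n\big(H(Y,J\mid K)-h+\delta\big)+O(1).
\end{aligned}
$$
Finally, $H(Y,J\mid K)-h=\Phi(K,J)=D$. ∎

**Proof of Theorem 2.** For a fixed explanation, the optimal expected length lies between $H(Y^n\mid A,\Lambda)$ and that value plus one.

*Converse.* The pair $(A,\Lambda)$ is admissible for the $n$-fold product. By additivity,
$$nD\le I(Z^n;\Lambda\mid A)+H(Y^n\mid A,\Lambda).$$
Hence $L_n(\eta)\ge nD-\eta$.

*Achievability.* Write the variable of Lemma 6 as $R=r(C^n,U^n,N^n)$, with $r$ defined on all inputs. It may depend on $C^n$, so it cannot itself serve as the score. We split it using the protocol of [10].

Identify $\mathcal C^n$ with $\mathbb Z_q$. Draw independent uniform noise $\sigma\in\mathbb Z_q$ and $\pi_t\in\mathbb Z_m$ for $t\in\mathbb Z_q$. Put
$$\tau=C^n+\sigma,\qquad A=(K^n,\tau,\pi_\tau),\qquad \Lambda=\big(r(t-\sigma,U^n,N^n)+\pi_t\big)_{t\in\mathbb Z_q}.$$
This is an explanation with $W=(N^n,\sigma,\pi)$.

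Given $(Z^n,U^n,N^n)$, each of the pairs $(\tau,\pi_\tau)$ and $(\tau,\Lambda)$ is uniform on a fixed set. Each pair is therefore independent of $(Z^n,U^n,N^n)$. Also $R=\Lambda_\tau-\pi_\tau$, so $(A,\Lambda)$ and $(K^n,R,\tau,\Lambda)$ determine each other. It follows that
$$
\begin{aligned}
H(Z^n\mid A)&=H(Z^n\mid K^n),\\
H(Z^n\mid A,\Lambda)&=H(Z^n\mid K^n,R),\\
H(Y^n\mid A,\Lambda)&=H(Y^n\mid K^n,R).
\end{aligned}
$$
By (4), the leakage is $O(1/n)$ and the expected length is at most $n(D+\delta)+O(1)$. Since $\delta>0$ is arbitrary, the theorem follows. ∎

## 5. Proof of Theorem 3

Let $M$ satisfy A1–A5. Take $R,V,\mathcal G,\varepsilon$ from Lemma 6, and $\sigma,\tau$ as above. Rule A1 requires exact independence, which we obtain by rejection sampling.

For $v\in\mathcal G$ and $r\in\mathbb Z_m$, draw independent noise bits $\xi_{v,r}$ with
$$\Pr(\xi_{v,r}=1)=\frac{1-\varepsilon}{m\Pr(R=r\mid V=v)}.$$
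This is at most 1 by (3). Let $E$ be the event that $V\in\mathcal G$ and $\xi_{V,R}=1$. For $v\in\mathcal G$,
$$\Pr(V=v,\,R=r,\,E)=\frac{1-\varepsilon}{m}\Pr(V=v).$$
Thus $\Pr(E)\ge1-2\varepsilon$, and $R$ is independent of $V$ conditionally on $E$.

Put $W=(N^n,\sigma,\xi)$. We work with attribute $Z^n$ and latent list $(U^n,W)$. Define
$$Y'=(K^n,R),\qquad C'=(K^n,\tau),\qquad
C''=\begin{cases}C'&\text{on }E,\\ (K^n,Z^n,\bot)&\text{off }E,\end{cases}$$
where $\bot$ is a new symbol.

We claim that $(C'',Y')$ satisfies the hypotheses of A1.

- *No bypass.* The tuple $(C'',U^n,W)$ determines $C^n$. On $E$ we have $C^n=\tau-\sigma$, and off $E$ we know $Z^n$. So the tuple determines $Y'$.
- *Conditional independence.* Off $E$, the value of $C''$ determines $Z^n$. On $E$, the variable $R$ is independent of $(Z^n,K^n)$. Conditioning also on $\tau$ changes nothing, since $\tau$ is independent of $(V,R,\mathbf 1_E)$. Hence $I(Z^n;Y'\mid C'')=0$.

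Therefore $M(Y'\mid C'')=0$.

The model with constant attribute and decision, and with latent variable and critical feature both equal to $W$, also has value 0 by A1. Taking its product with $n$ copies of the original model gives
$$
\begin{aligned}
nM(Y\mid C)&=M(Y^n\mid C^n,W)&&\text{(A4)}\\
&\le M(Y^n\mid C')&&\text{(A2)}\\
&\le M(Y^n\mid C'')+o(n)&&\text{(A5)}\\
&\le M(Y'\mid C'')+H(Y^n\mid K^n,R)+o(n)&&\text{(A3)}\\
&\le n(D+\delta)+o(n).&&\text{(by (4))}
\end{aligned}
$$
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$. This proves $M\le D$.

For the last assertion, $B=H(Y\mid C,U)$ satisfies A1–A4 by elementary properties of entropy, and A5 by (2). It also satisfies P1 and P3–P6. Hence
$$M_\lambda=\lambda D+(1-\lambda)B$$
satisfies P1–P6 and A1–A5 for every $0<\lambda\le1$.

Now let $Z,U$ be fair bits, let $C=Z+U$ over the integers, and let $Y=Z$. Then $B=0$ and $D=I(Z;Z{\downarrow}C)=H(Z\mid C)=\frac12$. So $M_\lambda=\lambda/2$, and these measures are distinct. A least measure would vanish on this model. That contradicts P2, since U1 gives $UI(Z:Y\setminus C)\ge\frac12$. ∎

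## 6. Proof of Theorem 4

**Part (a).** Implied constants may depend on $|\mathcal Z|$ and $|\mathcal Y|$. It suffices to achieve error $2\varepsilon$.

*Sampling.* The response type $F$ has at most $t=(|\mathcal C||\mathcal Y|)^{|\mathcal Z|}$ values. We can sample it by drawing $U$ and evaluating $c,y$ at each $z$.

By Cauchy–Schwarz, the empirical law of $s$ samples has expected total variation error at most $\frac12\sqrt{t/s}$. Use Markov's inequality, Theorem 1(b,c), and $h_2(x)\le2\sqrt x$. With $s=O(t\varepsilon^{-4})$, replacing $U$ by the empirical response type changes $D$ by at most $\varepsilon$, with probability at least $2/3$. We may therefore assume $|\mathcal U|\le t$.

*A linear program.* For a law $p$ on $\mathcal Z\times\mathcal Y$, put $f(p)=H(p_Z)$ and $g(p)=H(p_Y)-H(p_Z)$. By (1),
$$\Phi(K,J)=\mathbb E\,f(P_{ZY\mid K})+\mathbb E\,g(P_{ZY\mid K,J}).\tag{5}$$
Cover the simplex of such laws by its nonempty intersections $\Delta_a$ with grid cubes of side $\Theta(\varepsilon^2)$. There are $O(\varepsilon^{-2|\mathcal Z||\mathcal Y|})$ cells, and each is a convex polytope. For a small enough grid constant, (2) lets us compute rationals $f_a,g_a$ within $\varepsilon/2$ of $f,g$ throughout $\Delta_a$.

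The variables of the program form a channel $x(a,b\mid c,u)$. Its outputs are pairs of cell labels $(K,J)=(a,b)$. We impose three constraints:

1. $\sum_bx(a,b\mid c,u)$ does not depend on $u$.
2. $P_{ZY\mid K=a}\in\Delta_a$ for each $a$ of positive probability.
3. $P_{ZY\mid K=a,J=b}\in\Delta_b$ for each $(a,b)$ of positive probability.

Constraints 2 and 3 become linear after multiplication by the probabilities of the conditioning events. We minimize the linear objective $\mathbb E(f_K+g_J)$. This program has polynomial size.

By constraint 1, every feasible point is an admissible pair. By (5), its objective is within $\varepsilon$ of its $\Phi$. So the optimum is at least $D-\varepsilon$.

Conversely, take an optimal pair $(K,J)$. Replace $K$ by the label of a cell containing $P_{ZY\mid K}$, and $J$ by the label of a cell containing $P_{ZY\mid K,J}$. The new pair is admissible. It satisfies constraints 2 and 3 because the cells are convex. By (5), its objective is at most $D+\varepsilon$.

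**Part (b).** Take a loopless multigraph with vertices $1,\dots,d$ and edge set $\mathcal E$. Let $Z,U_1,\dots,U_d$ be fair bits. Add one latent variable $U_0=(e,\pi)$, where $e=(i,j)$ is uniform over the $2|\mathcal E|$ oriented edges and $\pi$ is an independent fair bit. Define
$$C=(e,\ Z\oplus\pi\oplus U_i),\qquad Y=Z\oplus\pi\oplus U_i\oplus U_j.$$
Fix a partition of the latent list, and put $S=(Z,U_a)$ and $V=(Y,U_b)$.

If $U_0\in U_b$, then $C$ is independent of $S$. By U1,
$$UI(S:V\setminus C)=I(S;V)=H(Y\mid U_b)=1.$$

If $U_0\in U_a$, then $e$ is a function of $S$ and also of $C$. Both the constraints and the objective defining $UI$ then split over the values of $e$. So $UI$ is the average of its values conditional on $e=(i,j)$. There are two cases.

- If $U_i\in U_b$, then $C$ is conditionally independent of $S$, and the value is again 1.
- If $U_i\in U_a$, then $C$ is a function of $S$. By U2 the value is $H(Y\mid C,U_b)=H(U_j\mid C,U_b)$. This is 0 if $U_j\in U_b$, and 1 otherwise.

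Thus an oriented edge contributes 0 exactly when it points from $U_a$ to $U_b$. Hence
$$M^*=1-\frac{\operatorname{maxcut}}{2|\mathcal E|}.$$
We always have $\operatorname{maxcut}\ge|\mathcal E|/2$. Approximating its value within any constant ratio better than $16/17$ is NP-hard [12]. The claim follows. ∎

## 7. Proof of Proposition 5

**(a)** Let $Z,U_1,U_2$ be uniform on $\mathbb Z_q$. Put $C=Z+U_1$ and $Y=C+U_2$, so that $T=\log q$. The Markov chain $(Z,U_1)-C-(Y,U_2)$ gives $M^*=M^{**}=0$.

Now merge $(U_1,U_2)$ into one latent variable. Split one of its values into several values of positive probability, so that the resulting variable $\tilde U$ has a prime number of values. The law of $(Z,F)$ is unchanged.

If two independent functions of $\tilde U$ jointly determine it, then the sizes of their supports multiply to that prime. One of them is therefore constant. So $M^*$ and $M^{**}$ both minimize over just two choices. Since $C$ is independent of $Z$, facts U1 and U2 evaluate these as
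$$UI\big(Z:(Y,\tilde U)\setminus C\big)=\log q,\qquad UI\big((Z,\tilde U):Y\setminus C\big)=H(Y\mid C)=\log q.$$

**(b)** Let $Z$ be uniform on $\mathbb Z_q$, and let $U_1,U_2$ be fair bits. Let $C$ equal $Z$ if $U_1=1$, and an erasure symbol otherwise. Define $Y$ in the same way from $U_2$.

The pairs $(Z,C)$ and $(Z,Y)$ have the same law, so the coupling $C=Y$ is feasible in $UI(Z:(Y,U)\setminus C)$. It has value $I(Z;U\mid Y)=0$. Hence $M^*=M^{**}=0$.

On the other hand, $B=\Pr(U_1=0,U_2=1)\log q=\frac14\log q$. Since $I(Z;U\mid C)=0$, the pair $(K,J)=(C,U)$ has $\Phi=B$. Thus $D=B$. ∎

## 8. Scope

**Choice of axioms.** Theorem 3 is relative to A1, which is a stronger exemption rule than the one in P3. The examples of Section 7 show that neither $D$ nor $M^*$ dominates the other. Theorem 2 gives an operational meaning to $D$, not to $M^*$.

**Observational data.** The impossibility theorem of [1] still applies, so $D$ is not observational in general. However, if $Z$ is known to act on $Y$ only through $C$, then $B=0$. Theorem 1(a) then determines $D$ from the law of $(Z,C,Y)$ alone.

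**Visible and masked parts.** The four-way decomposition in [1, Theorem 2] takes $UI(Z:Y\setminus C)$ as the visible non-exempt part. That choice forces $M\le UI(Z:Y\setminus C)+I(Z;U\mid Y)$. No measure that detects the bypass in Proposition 5(b) can satisfy this. For $D$, one can use
$$v=\max\{UI(Z:Y\setminus C),\ D-I(Z;U\mid Y)\}$$
instead. By U1, U3 and Theorem 1(a), the four terms $v$, $I(Z;Y)-v$, $D-v$ and $I(Z;U\mid Y)-D+v$ are nonnegative. They sum to $T$.
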